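\documentclass[preprintnumbers]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Establishing CP Violation at a Neutrino Factory Without a Model of the Earth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether leptons violate CP is still unknown, and the long-baseline experiments
that hope to find out rely on assumptions about the matter along their beams.
A neutrino factory can compare $\nu_e\to\nu_\mu$ with $\nu_\mu\to\nu_e$, but
this test too can be faked by an asymmetric density profile. So far the fake
signal has been estimated for chosen profiles. In this paper we bound it for
every profile, of any shape, sign or size, and to all orders in the
three-flavor oscillation parameters. The bound is given in closed form. An
explicit profile reaches at least 87\% of it at the first oscillation maximum,
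and all of it in the limit of high energy. At that maximum no distribution of
matter can produce more than 46\% of the largest vacuum T asymmetry, or more
than one third if both muon signs are used. The two fractions fall as $1/E$ and
$1/E^2$. For a uniform Earth at 2900~km and 8.4~GeV, a CP phase more than about
$9^\circ$ from $0$ and $\pi$ gives a signal that no profile can imitate.
\end{abstract}
\maketitle

\section{Introduction}

In a quarter of a century the study of neutrino oscillations has passed from
discovery to precision measurement. The angles $\theta_{12}$ and $\theta_{13}$
and the sizes of both mass splittings are now known to a few per cent or better.
The CP phase $\delta$ is not, and for the normal mass ordering the latest global
fit is compatible with CP conservation~\cite{nufit}.

The Snowmass 2001 report of Adams {\it et al.}~\cite{e1} identified the neutrino
factory as the facility best able to settle this question. It favored a baseline
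near 2900~km and quoted a $3\sigma$ reach down to $\delta=12^\circ$. Forecasts of
this kind take the density along the beam as an input, because matter treats
neutrinos and antineutrinos differently. The report also pointed out that the
T asymmetry
\begin{equation}
A\equiv P(\nu_e\to\nu_\mu)-P(\nu_\mu\to\nu_e)
\end{equation}
cannot be generated by a symmetric profile, and it described the effect of
asymmetric matter as negligible.

Here we remove the density from the list of inputs. We derive a quantity $B_1$,
depending only on $L/E$ and on parameters measured with reactor neutrinos, such
that CP conservation implies $|A|\le B_1$ whatever lies between source and
detector. We show that $B_1$ is nearly optimal, and that a smaller bound $B_2$
applies when antineutrino data are included. At and above the energy of the first
oscillation maximum, both lie well below the signal that a large CP phase produces.

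\section{Evidence that matter-induced T violation is small}

In uniform matter the T asymmetry is proportional to the Jarlskog invariant and is
known exactly~\cite{krastev,naumov}. Its measurement at a muon storage ring was
studied for neutrinos and antineutrinos in Ref.~\cite{bueno}, and more recently by
Kitano, Sato and Sugama~\cite{kitano}, who found it nearly independent of the
value of a uniform density.

An asymmetric profile adds a term that survives at $\delta=0$ and $\pi$.
Miura {\it et al.}~\cite{miura} calculated it perturbatively in $\delta m^2_{21}$
and in the density fluctuations. Akhmedov {\it et al.}~\cite{ahlo} expressed it, to
first order in $\theta_{13}$, through two-flavor amplitudes for an arbitrary
profile, and found it unimportant for the terrestrial profiles they considered.
The closest recent work is that of Bitter, de Gouv\^ea and Kelly~\cite{bgk}, who
found numerically that the effect stays small even if half of the DUNE trajectory
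is emptied. Barenboim, Parke and S\'anchez Vargas~\cite{bps} separate the intrinsic
and matter-induced terms for general profiles and study two-layer examples. The
test of Schwetz and Segarra~\cite{ss} compares different baselines at one energy,
and it too needs information on the profile.

This work gives formulas for a specified profile and evidence from examples. To
our knowledge there has been no bound below the intrinsic signal that holds for
all profiles, and the worst profile has not been identified.

\section{Oscillation overview}

We assume three neutrinos evolving under
\begin{equation}
H(x)=\frac{1}{2E}\,U\,{\rm diag}(0,\delta m^2_{21},\delta m^2_{31})\,U^\dagger
+V(x)\,{\rm diag}(1,0,0),\qquad 0\le x\le L,
\end{equation}
with $U$ in the standard parametrization. For antineutrinos $\delta\to-\delta$ and
$V\to-V$. The potential $V$ may be any real integrable function. It can therefore
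include an unknown non-standard contribution to the $ee$ entry.

As is well known, $\theta_{23}$ and $\delta$ can be removed from the evolution for
any profile by the substitution
$\nu=R_{23}\,{\rm diag}(1,1,e^{i\delta})\,\nu'$~\cite{ykt}. With
$m=\delta m^2_{31}-s_{12}^2\delta m^2_{21}$, the mass matrix becomes the real
symmetric matrix
\begin{equation}
\begin{aligned}
M_{11}&=s_{12}^2\delta m^2_{21}+s_{13}^2m, &
M_{12}&=c_{13}s_{12}c_{12}\delta m^2_{21}, &
M_{13}&=s_{13}c_{13}m,\\
M_{22}&=c_{12}^2\delta m^2_{21}, &
M_{23}&=-s_{13}s_{12}c_{12}\delta m^2_{21}, &
M_{33}&=s_{12}^2\delta m^2_{21}+c_{13}^2m .
\end{aligned}
\end{equation}
Its lower block has eigenvectors $|+\rangle=\cos\phi|3\rangle+\sin\phi|2\rangle$
and $|-\rangle=\cos\phi|2\rangle-\sin\phi|3\rangle$, where
$\tan2\phi=2M_{23}/(M_{33}-M_{22})$ and $|\phi|<\pi/4$. We call the eigenvalues
$\xi_\pm$ (their usefulness in uniform matter is shown in Ref.~\cite{dpz}).
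Let $t=x/L-\frac12$. All integrals without limits run over $[-\frac12,\frac12]$.
After a multiple of the identity is dropped, the evolution matrix in the basis
$(e,+,-)$ obeys $i\partial_tS(t,\tau)=h(t)S(t,\tau)$ and $S(\tau,\tau)=1$, with
\begin{equation}
h(t)=\begin{pmatrix}w(t)&a&b\\a&\Delta&0\\b&0&-\Delta\end{pmatrix},
\qquad w=LV+\epsilon-\Delta .
\label{eq:h}
\end{equation}
Here
\begin{equation}
a=\frac{L}{2E}(M_{13}\cos\phi+M_{12}\sin\phi),\quad
b=\frac{L}{2E}(M_{12}\cos\phi-M_{13}\sin\phi),\quad
\Delta=\frac{L}{4E}(\xi_+-\xi_-),\quad
\epsilon=\frac{L}{2E}(M_{11}-\xi_-),
\end{equation}
and we write $g^2=a^2+b^2$. No approximation has been made.

For numerical illustrations we take $s_{12}^2=0.31$, $s_{13}^2=0.022$,
$\delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$ and
$\delta m^2_{31}=2.5\times10^{-3}\,{\rm eV}^2$, all within about 2\% of
Ref.~\cite{nufit}. Then
\begin{equation}
\Delta=0.9575\,\frac{\delta m^2_{31}L}{4E},\qquad a=0.3035\,\Delta,\qquad
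b=0.0293\,\Delta,\qquad \epsilon=0.0217\,\Delta .
\end{equation}
We refer to $\Delta=\pi/2$ as the first oscillation maximum. The derivations hold
for either mass ordering.

The potential does not enter the last two rows of $h$. With $g_+=a$, $g_-=b$ and
$u(t;\tau)=S_{ee}(t,\tau)$, these rows integrate to
\begin{equation}
S_{\pm e}(t,\tau)=-ig_\pm\int_\tau^t e^{\mp i\Delta(t-s)}u(s;\tau)\,ds .
\label{eq:volterra}
\end{equation}
Unitarity gives $|u|\le1$ and $S(t,\tau)^\dagger=S(\tau,t)$. Hence
\begin{equation}
|S_{\pm e}(t,\tau)|\le|g_\pm|\,|t-\tau|,\qquad
|S_{e\pm}(t,\tau)|\le|g_\pm|\,|t-\tau| .
\label{eq:basic}
\end{equation}
These estimates remain true for any real values of the diagonal entries of $h$.

Now define $u_1(t)=u(t;-\frac12)$, $u_2(t)=u(t;\frac12)$, and
\begin{equation}
F_\pm[u]=\int e^{\pm i\Delta t}u(t)\,dt,\qquad Z[u]=F_+[u]\,F_-[u]^*,
\qquad Z_j=Z[u_j].
\end{equation}
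Applying Eq.~(\ref{eq:volterra}) from each end, we obtain the amplitudes over the
full baseline,
\begin{equation}
S_{\pm e}=-ig_\pm e^{\mp i\Delta/2}F_\pm[u_1],\qquad
S_{e\pm}=-ig_\pm e^{\mp i\Delta/2}F_\pm[u_2]^* .
\label{eq:amps}
\end{equation}
Integrals of this type, with $u$ approximated by a pure phase, are familiar from
the high-energy expansion of Ref.~\cite{ams}. Here $u$ is exact.

Write $|\nu_\mu\rangle=\mu_+|+\rangle+\mu_-|-\rangle$, and define a unit vector by
$n_1+in_2=2\mu_+^*\mu_-$ and $n_3=|\mu_+|^2-|\mu_-|^2$. Explicitly,
\begin{equation}
\begin{aligned}
n_1&=\cos2\phi\sin2\theta_{23}\cos\delta+\sin2\phi\cos2\theta_{23},\qquad
n_2=\sin2\theta_{23}\sin\delta,\\
n_3&=\sin2\phi\sin2\theta_{23}\cos\delta-\cos2\phi\cos2\theta_{23}.
\end{aligned}
\end{equation}
We expand $A=|\mu_+^*S_{+e}+\mu_-^*S_{-e}|^2-|\mu_+S_{e+}+\mu_-S_{e-}|^2$ and use
the unitarity relation
\begin{equation}
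|S_{+e}|^2+|S_{-e}|^2=|S_{e+}|^2+|S_{e-}|^2 .
\label{eq:unit}
\end{equation}
With $X=S_{+e}S_{-e}^*=ab\,e^{-i\Delta}Z_1$ and
$Y=S_{e+}S_{e-}^*=ab\,e^{-i\Delta}Z_2^*$, the result is
\begin{equation}
A=n_1d_1+n_2d_2+n_3d_3,
\end{equation}
where
\begin{align}
d_1&=\re(X-Y)=ab\,[\sin\Delta\,\im(Z_1+Z_2)+\cos\Delta\,\re(Z_1-Z_2)],
\label{eq:d1}\\
d_2&=-\im(X+Y)=ab\,[\sin\Delta\,\re(Z_1+Z_2)-\cos\Delta\,\im(Z_1-Z_2)],\\
d_3&=|S_{e-}|^2-|S_{-e}|^2 .
\end{align}
The term $n_2d_2$ is the intrinsic asymmetry. The remainder,
$A_m=n_1d_1+n_3d_3$, is induced by matter. Reversing the profile transposes $S$,
since $h$ is real and symmetric. It therefore leaves $d_2$ unchanged and reverses
the sign of $A_m$, in agreement with the reversal identity of
Refs.~\cite{fk,ahlo}.

\section{The Limit on Matter-Induced T Violation}

\subsection{A bound for every profile}

For $0<|\Delta|\le\pi$, define an angle $\vartheta\in(0,\pi/4]$ and a function
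$\kappa$ by
\begin{equation}
\cos\vartheta=\frac{q+\sqrt{q^2+8}}{4},\quad q=\cos\frac{\Delta}{2},\qquad
\kappa(\Delta)=\frac{8\sin^3\vartheta}{\Delta^2\cos\vartheta}.
\label{eq:kappa}
\end{equation}
For $|\Delta|>\pi$, set $\kappa=\frac12$. Also define
\begin{equation}
B(k)=|ab|\left[\Big(2k\,|\sin\Delta|+\tfrac{17}{48}\,g^2|\Delta\cos\Delta|\Big)^2
+\Big(\tfrac{17}{24}\,ab\,\Delta\Big)^2\right]^{1/2}.
\label{eq:B}
\end{equation}
Our main result is that, for every profile and all $\theta_{23}$ and $\delta$,
\begin{equation}
|A_m|\le\sqrt{1-n_2^2}\;B_1,\qquad B_1\equiv B(\kappa).
\label{eq:main}
\end{equation}
In particular, CP conservation requires $|A|\le B_1$, and the same holds for
antineutrinos. At the first maximum $\kappa=0.2730$ and $B_1=0.0120$, while
$d_2=0.0263$ in vacuum. At high energy $\kappa\to|\Delta|/(3\sqrt3)$. Thus $B_1$
is of order $(L/E)^4$, one order beyond the intrinsic signal, however dense the
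matter may be.

The derivation has two steps. The first treats $\im Z_j$, and the second treats
the difference between $u_1$ and $u_2$.

\subsubsection{The leading term}

We claim that every measurable function $u$ satisfies
\begin{equation}
|\im Z[u]|\le\kappa\,\sup_t|u(t)|^2,
\label{eq:lemma}
\end{equation}
and that the constant is exact for $0<|\Delta|\le\pi$. Changing the sign of
$\Delta$ conjugates $Z$, so we may take $\Delta>0$, and by scaling $|u|\le1$.
Let $C[u]=\int\cos(\Delta t)\,u\,dt$ and $D[u]=\int\sin(\Delta t)\,u\,dt$. Then
$F_\pm=C\pm iD$ and $\im Z=2\re(CD^*)$. For any $\vartheta\in(0,\pi/2)$,
\begin{equation}
\pm\sin2\vartheta\;\im Z=|C\sin\vartheta\pm D\cos\vartheta|^2
-|C\sin\vartheta\mp D\cos\vartheta|^2
\le\Big(\int|\sin(\Delta t+\vartheta)|\,dt\Big)^2 .
\label{eq:dual}
\end{equation}
The choice $\vartheta=\pi/4$ and the Schwarz inequality give $|\im Z|\le\frac12$
for all $\Delta$.

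For $\Delta\le\pi$ we use the angle in Eq.~(\ref{eq:kappa}). It satisfies
$q\cos\vartheta=\cos2\vartheta$. It also satisfies $\vartheta<\Delta/2$, because
$\sqrt{q^2+8}>3q$. The sine in Eq.~(\ref{eq:dual}) then changes sign exactly once,
at $t_0=-\vartheta/\Delta$, and
\begin{equation}
\int|\sin(\Delta t+\vartheta)|\,dt=\frac{2}{\Delta}(1-q\cos\vartheta)
=\frac{4\sin^2\vartheta}{\Delta}.
\label{eq:L1}
\end{equation}
Inserting this in Eq.~(\ref{eq:dual}) proves Eq.~(\ref{eq:lemma}). The step
function $u_*(t)={\rm sign}(t-t_0)$ has
\begin{equation}
C[u_*]=\frac{2\sin\vartheta}{\Delta},\qquad
D[u_*]=\frac{2(\cos\vartheta-q)}{\Delta}
=\frac{2\sin^2\vartheta}{\Delta\cos\vartheta},
\label{eq:CD}
\end{equation}
so that $\im Z[u_*]=\kappa$.

\subsubsection{The remaining terms}

From $\partial_\tau S(t,\tau)=iS(t,\tau)h(\tau)$ we have
\begin{equation}
\partial_\tau u(t;\tau)=iw(\tau)\,u(t;\tau)+i\,[aS_{e+}(t,\tau)+bS_{e-}(t,\tau)].
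\end{equation}
The terms containing $w$ cancel in the derivative of $u(s;\tau)u(t;\tau)^*$. By
Eq.~(\ref{eq:basic}), what is left has modulus at most $g^2(|s-\tau|+|t-\tau|)$.
Integrating over $\tau$, we find that
$N(s,t)\equiv u_1(s)u_1(t)^*-u_2(s)u_2(t)^*$ obeys
\begin{equation}
|N(s,t)|\le g^2\big(\tfrac12+s^2+t^2\big).
\end{equation}

Write $N[p,r]=\iint p(s)\,r(t)^*N(s,t)\,ds\,dt$. Let $p_\pm=e^{\pm i\Delta t}$ and
$\ell=p_+-p_-$, so that $|\ell(t)|\le2|\Delta t|$. Then
\begin{equation}
|N[p_\pm,\ell]|,\ |N[\ell,p_\pm]|\le
2|\Delta|g^2\iint|t|\big(\tfrac12+s^2+t^2\big)\,ds\,dt=\tfrac{17}{48}\,g^2|\Delta| .
\label{eq:Nl}
\end{equation}
By Eq.~(\ref{eq:amps}), $Z_1-Z_2=N[p_+,p_-]$ and $d_3=-b^2N[p_-,p_-]$, while
Eq.~(\ref{eq:unit}) reads
\begin{equation}
a^2N[p_+,p_+]+b^2N[p_-,p_-]=0 .
\label{eq:unit2}
\end{equation}
We also have
$N[p_+,p_-]=N[p_+,p_+]-N[p_+,\ell]=N[p_-,p_-]+N[\ell,p_-]$. Combining these two
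expressions with Eq.~(\ref{eq:unit2}) gives
\begin{equation}
g^2N[p_+,p_-]=b^2N[\ell,p_-]-a^2N[p_+,\ell],\qquad
g^2N[p_-,p_-]=-a^2\big(N[p_+,\ell]+N[\ell,p_-]\big).
\end{equation}
Equation~(\ref{eq:Nl}) now yields
\begin{equation}
|Z_1-Z_2|\le\tfrac{17}{48}\,g^2|\Delta|,\qquad
|d_3|\le\tfrac{17}{24}\,a^2b^2|\Delta| .
\label{eq:rem}
\end{equation}

Equations~(\ref{eq:d1}), (\ref{eq:lemma}) and (\ref{eq:rem}) show that
$(d_1^2+d_3^2)^{1/2}\le B_1$. Since $n_1^2+n_3^2=1-n_2^2$, the Schwarz inequality
gives Eq.~(\ref{eq:main}).

\subsection{The worst profile}

Little room is left for improving $B_1$. Let $0<|\Delta|\le\pi$, and consider a
uniform background with one thin wall,
\begin{equation}
V(x)=\frac{\Delta-\epsilon}{L}+\pi\,\delta_{\rm D}(x-x_0),\qquad
x_0=L\Big(\frac12-\frac{\vartheta}{|\Delta|}\Big).
\label{eq:worst}
\end{equation}
The Dirac function $\delta_{\rm D}$ stands for the limit of ever thinner layers.
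For this profile
\begin{equation}
|d_1|\ge|ab|\Big[2\kappa\,\big(1-\tfrac12g^2-\tfrac14g^4\big)|\sin\Delta|
-\tfrac{17}{48}\,g^2|\Delta\cos\Delta|\Big].
\label{eq:lower}
\end{equation}

To see this, take $\Delta>0$; the other sign follows by conjugating $Z$. The first
row of the evolution equation is
$i\partial_tu=wu+aS_{+e}+bS_{-e}$. Together with Eq.~(\ref{eq:basic}) it gives,
for any profile,
\begin{equation}
u(t;\tau)=e^{-i\int_\tau^tw}\,[1+\rho(t;\tau)],\qquad
|\rho(t;\tau)|\le\tfrac12g^2(t-\tau)^2 .
\end{equation}
As the wall becomes thin, the exponential tends to $\pm u_*(t)$ for $t\ne t_0$. By
dominated convergence we may therefore replace $u_j$ in $Z_j$ by $u_*+y_j$, where
\begin{equation}
|y_j|\le\tfrac12g^2,\qquad
|y_1+y_2|\le\tfrac12g^2\big[(t+\tfrac12)^2+(t-\tfrac12)^2\big]\le\tfrac12g^2 .
\end{equation}
From Eq.~(\ref{eq:CD}),
\begin{equation}
\im Z[u_*+y]=\kappa+\frac{4\tan\vartheta}{\Delta}\,
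\re\!\int\sin(\Delta t+\vartheta)\,y\,dt+\im Z[y].
\end{equation}
The middle term is linear in $y$, and by Eq.~(\ref{eq:L1}) its modulus is at most
$2\kappa\sup|y|$. We apply this estimate to $y_1+y_2$, and Eq.~(\ref{eq:lemma}) to
each of the last terms. The result is
$\im(Z_1+Z_2)\ge2\kappa(1-\frac12g^2-\frac14g^4)$, and Eq.~(\ref{eq:lower}) follows
from Eqs.~(\ref{eq:d1}) and (\ref{eq:rem}).

At the first maximum $g^2=0.229$, so for $\theta_{23}=45^\circ$ and $\delta=0$ this
profile produces at least 87\% of $B_1$. The ratio of Eq.~(\ref{eq:lower}) to $B_1$
tends to one as $L/E\to0$ with the mixing parameters held fixed. Hence the supremum
over profiles of $|d_1|$ is asymptotically $2|ab|\Delta^2/(3\sqrt3)$.

For neutrinos in the normal ordering the potential (\ref{eq:worst}) is positive.
Its background has about half the resonance density. At the first maximum the wall
stands at $x_0=0.22L$ and contains $1.6\times10^9\,{\rm g/cm^2}$ of rock.

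\subsection{The case for both muon signs}

Measuring $A$ requires stored $\mu^+$ for the $\nu_e$ beam and stored $\mu^-$ for
the $\nu_\mu$ beam. The same two runs supply the antineutrino asymmetry $\bar A$.
Let bars denote quantities evaluated with $V\to-V$. Then
$\bar A=n_1\bar d_1-n_2\bar d_2+n_3\bar d_3$, and the intrinsic terms add in
${\cal A}=\frac12(A-\bar A)$. A profile has more difficulty imitating this
combination. We will show that for every profile
\begin{equation}
\big|{\cal A}-\tfrac12n_2(d_2+\bar d_2)\big|\le\sqrt{1-n_2^2}\;B_2,\qquad
B_2\equiv B\big(\tfrac12\sigma_c+\tfrac12\sigma_s\eta\big),
\label{eq:two}
\end{equation}
where, with $\sinc z=\sin z/z$,
\begin{equation}
\sigma_c^2=\frac{1+\sinc2\Delta}{2}-\sinc^2\Delta,\qquad
\sigma_s^2=\frac{1-\sinc2\Delta}{2},\qquad
\eta=\frac{|\epsilon|}{\sqrt3}+\frac{|2\Delta-\epsilon|a^2+|\epsilon|b^2}{3\sqrt7}.
\end{equation}
At the first maximum $B_2=0.0085$. At high energy $\sigma_c$ and $\sigma_s\eta$ are
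both of order $\Delta^2$, so $B_2$ is of order $(L/E)^5$.

For the derivation, fix $\tau=-\frac12$ or $\frac12$. Let $v^\pm(t)$ be the $ee$
element of the evolution matrix from $\tau$ to $t$ for
\begin{equation}
h^\pm=\begin{pmatrix}LV&a&b\\a&\pm(2\Delta-\epsilon)&0\\b&0&\mp\epsilon\end{pmatrix}.
\end{equation}
The neutrino Hamiltonian is $h^++(\epsilon-\Delta)$. The antineutrino Hamiltonian is
$-h^-+(\epsilon-\Delta)$, after a change of sign of the $e$ basis vector. Since $h^-$
is real, its negative generates the complex conjugate evolution. Setting
$z^\pm=e^{\mp i\epsilon t}v^\pm$, we therefore have, up to constant phases,
\begin{equation}
u=e^{i\Delta t}z^+,\qquad \bar u=e^{i\Delta t}(z^-)^* .
\end{equation}
It follows that
\begin{equation}
\im Z[u]-\im Z[\bar u]=Q_c(z^+)+Q_c(z^-)+Q_s(z^+)-Q_s(z^-),
\label{eq:Q}
\end{equation}
where
\begin{equation}
Q_c(z)=\im\Big[\int\cos(2\Delta t)\,z\,dt\int z^*dt\Big],\qquad
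Q_s(z)=\re\Big[\int\sin(2\Delta t)\,z\,dt\int z^*dt\Big].
\end{equation}

The mean of $\cos2\Delta t$ can be subtracted without changing $Q_c$. The functions
$\cos2\Delta t-\sinc\Delta$ and $\sin2\Delta t$ are orthogonal to the constant
function, and their $L^2$ norms are $\sigma_c$ and $\sigma_s$. By Bessel's
inequality, $Q_c$ and $Q_s$ are Hermitian forms of norm at most $\sigma_c/2$ and
$\sigma_s/2$. Since $\|z^\pm\|_2\le1$, the modulus of Eq.~(\ref{eq:Q}) is at most
\begin{equation}
\sigma_c+\tfrac12\sigma_s\|z^++z^-\|_2\,\|z^+-z^-\|_2
\le\sigma_c+\sigma_s\|z^+-z^-\|_2 .
\end{equation}

It remains to compare $z^+$ with $z^-$. The difference
$h^+-h^-=2\,{\rm diag}(0,2\Delta-\epsilon,-\epsilon)$ does not act on the $e$ state.
Duhamel's formula and Eq.~(\ref{eq:basic}) then give
\begin{equation}
|v^+(t)-v^-(t)|=\Big|\int_\tau^t\big[S^+(t,s)(h^+-h^-)S^-(s,\tau)\big]_{ee}\,ds\Big|
\le\tfrac13\big(|2\Delta-\epsilon|a^2+|\epsilon|b^2\big)|t-\tau|^3 .
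\end{equation}
We have $|z^+-z^-|\le2|\epsilon t|+|v^+-v^-|$, with $\|2t\|_2=1/\sqrt3$ and
$\|(t-\tau)^3\|_2=1/\sqrt7$. Hence $\|z^+-z^-\|_2\le\eta$.

Summing over the two values of $\tau$ and using Eq.~(\ref{eq:rem}) for each beam,
we obtain
\begin{equation}
\tfrac12|d_1-\bar d_1|\le|ab|\big[(\sigma_c+\sigma_s\eta)|\sin\Delta|
+\tfrac{17}{48}g^2|\Delta\cos\Delta|\big],\qquad
\tfrac12|d_3-\bar d_3|\le\tfrac{17}{24}a^2b^2|\Delta| .
\end{equation}
The Schwarz inequality completes the proof of Eq.~(\ref{eq:two}). We have not shown
that $B_2$ is optimal.

\subsection{Nearly symmetric profiles}

Any knowledge of the ground improves both bounds. Define the asymmetry of a profile
by
\begin{equation}
\chi=\int_0^{L/2}|V(x)-V(L-x)|\,dx .
\end{equation}
If $\chi\le\pi/2$, then Eqs.~(\ref{eq:main}) and (\ref{eq:two}) hold with
\begin{equation}
B_j\ \longrightarrow\ B_j\sin\chi ,\qquad j=1,2 .
\label{eq:chi}
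\end{equation}
The symmetric part of the profile remains unrestricted. For ordinary matter
$\chi\le\int_0^LV\,dx$, so an upper limit on the total column density is enough to
apply this result.

We use a theorem of Duffin and Schaeffer (Theorem~I of Ref.~\cite{ds}). If $f$ is
entire, $f(\zeta)=O(e^{\chi|\zeta|})$, and $f$ is real with $|f|\le K$ on the real
axis, then $f'^2+\chi^2f^2\le\chi^2K^2$ on that axis.

Split the potential into symmetric and antisymmetric parts, $V=V_s+V_a$, so that
$\int_0^L|V_a|\,dx=\chi$. Let $f(\zeta)$ be the matter-induced part of $A$, or of
${\cal A}$, for the potential $V_s+\zeta V_a$. Reversal of the profile shows that $f$
is odd. Our bounds apply to every real potential, so $|f|\le K$ on the real axis,
with $K=(1-n_2^2)^{1/2}B_j$.

The Dyson series shows that $S(\zeta)$ is entire. The function $f$ is a linear
combination of products of an element of $S(\zeta)$ with an element of
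$S(\zeta^*)^*$. A solution for complex $\zeta$ obeys
$d\|\psi\|^2/dx=2\,\im\zeta\;V_a|\psi_e|^2$. The norms of the two factors are thus at
most the exponentials of the integrals of the positive and negative parts of
$\im\zeta\,V_a$, and their product is at most $e^{\chi|\im\zeta|}$. The same holds
for antineutrinos.

The theorem now says that $\arcsin(f/K)$ changes at a rate of at most $\chi$. Since
$f(0)=0$, we get $|f(1)|\le K\sin\chi$, which is Eq.~(\ref{eq:chi}).

\section{Physics Reach Without an Earth Model}

\subsection{Choosing an energy and a baseline}

An observation of $|A|>B_1$ or $|{\cal A}|>B_2$ establishes CP violation. The bounds
do not involve $\theta_{23}$. If the mass ordering is left open, one uses the larger
of the values for the two orderings. Because the bounds hold at each energy, they
can be averaged over any spectrum with a non-negative weight common to the channels
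being compared.

To see which values of $\delta$ pass the test we need the size of the true signal.
For this purpose only, we take the Earth to be uniform. The exact result of
Refs.~\cite{krastev,naumov} is then, in our notation,
\begin{equation}
A=\sin2\theta_{23}\sin\delta\;d_2,\qquad
d_2=2ab\,\Delta\prod_{i<j}\sinc\frac{\lambda_i-\lambda_j}{2},
\label{eq:signal}
\end{equation}
where the $\lambda_i$ are the eigenvalues of $h$. The signal lies beyond the reach of
every CP-conserving profile when $|\sin\delta|>\sin\delta_0$. For
$\theta_{23}=45^\circ$, the threshold is $\sin\delta_0=B_1/|d_2|$ with neutrinos alone
and $\sin\delta_0=2B_2/|d_2+\bar d_2|$ for the combined asymmetry. It changes by less
than 2\% over the allowed range of $\theta_{23}$.

Table~\ref{tab:reach} lists the values given by these formulas. The cases $VL=0.7$
and $1.85$ correspond to 1300~km at $2.8\,{\rm g/cm^3}$ and 2900~km at
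$3.3\,{\rm g/cm^3}$. For these two cases we evaluated the eigenvalues at $b=0$, which
affects the product in Eq.~(\ref{eq:signal}) only at order $b^2\lesssim2\times10^{-3}$.

\begin{table}[h]
\caption{Bounds on the matter-induced T asymmetry, and the threshold $\delta_0$ to the
nearest degree, for the normal ordering. In each pair the first threshold uses $A$ and
the second uses ${\cal A}$.}
\label{tab:reach}
\begin{tabular}{lccccccc}
\hline\hline
$\Delta$ & $L/E$ (km/GeV) & $B_1$ & $B_2$ & $d_2$ (vacuum) &
$\delta_0$, $VL=0$ & $\delta_0$, $VL=0.7$ & $\delta_0$, $VL=1.85$\\ \hline
$\pi/2$ & 518 & 0.0120 & 0.0085 & 0.0263 &
$27^\circ,\ 19^\circ$ & $23^\circ,\ 19^\circ$ & $21^\circ,\ 24^\circ$\\
$\pi/3$ & 345 & 0.00344 & 0.00164 & 0.0137 &
$15^\circ,\ 7^\circ$ & $13^\circ,\ 7^\circ$ & $14^\circ,\ 9^\circ$\\
$\pi/4$ & 259 & 0.00121 & 0.00044 & 0.0069 &
$10^\circ,\ 4^\circ$ & $10^\circ,\ 4^\circ$ & $11^\circ,\ 5^\circ$\\
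\hline\hline
\end{tabular}
\end{table}

Higher energies give a lower threshold but a smaller signal. In the other direction,
$B_1$ becomes comparable to the vacuum signal at $\Delta\approx2$, so the test with no
information on the profile does not extend to the second maximum.

The thresholds are systematic floors and should not be read as a statistical reach.
The statistical cost of the test is easy to state. Compared with the same T measurement
interpreted with an exactly symmetric Earth, the exposure needed for a given Gaussian
significance grows by $(1-\sin\delta_0/|\sin\delta|)^{-2}$. For ${\cal A}$ at 1300~km
and maximal CP violation, this factor is 2.2 at $\Delta=\pi/2$ and 1.3 at
$\Delta=\pi/3$.

\subsection{Scenarios for our knowledge of the ground}

What can be claimed depends on how much geology one is willing to assume. For
$Y_e=0.5$ the potential is $V=1.93\times10^{-4}\,{\rm km^{-1}}$ per
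${\rm g/cm^3}$, and three cases are representative:
\begin{enumerate}
\item Nothing is assumed. At the 2900~km baseline favored in Ref.~\cite{e1}, the
threshold for ${\cal A}$ is $9^\circ$ at 8.4~GeV and $5^\circ$ at 11.2~GeV. Both are
below the $12^\circ$ statistical reach quoted there, although that figure refers to a
different analysis and to a smaller $\theta_{13}$.
\item Only the total amount of rock is known. For 295~km at a mean density of
$2.6\,{\rm g/cm^3}$ we have $\chi\le0.15$. At the first maximum, no rearrangement of
this rock can imitate a phase larger than about $3^\circ$.
\item A rough survey is available. Suppose that, along 1300~km, points placed
symmetrically about the midpoint differ in density by at most $0.3\,{\rm g/cm^3}$ on
average. Then $\chi\le0.04$, and the threshold at the first maximum is below $1^\circ$.
\end{enumerate}

In all three cases we assume three flavors, a potential confined to the $ee$ entry, and
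the same profile for all channels. Sterile neutrinos and flavor-changing interactions
are not covered. The experiment must also isolate $\nu_\mu\to\nu_e$, either by
measuring the electron charge~\cite{bueno} or by sending a conventional beam along the
same path~\cite{kitano}. We have not modelled detector effects.

\section{Conclusions}

Matter can fake only a limited amount of T violation. The limit, Eq.~(\ref{eq:main}),
holds for every density profile and involves no expansion in $\theta_{13}$ or
$\delta m^2_{21}$. A uniform medium with a single wall comes within 13\% of it at the
first oscillation maximum and saturates it at high energy. The bound is reduced further
by using both muon signs, and by any information on the symmetry of the profile.

The CP reach described in Ref.~\cite{e1} rests on a model of the Earth. Within the
three-flavor framework, a neutrino factory that measures the T-conjugate channels can
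establish CP violation without such a model, for all phases farther from $0$ and $\pi$
than the thresholds of Table~\ref{tab:reach}, given sufficient exposure.

\end{document}
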